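\documentclass[reqno, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hl}{\mathsf{hl}}
\newcommand{\ct}{\mathsf{ct}}
\newcommand{\aaa}{\mathsf{a}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[Denominators of plethysm generating functions]{Denominators of plethysm generating functions\\ and a conjecture of Dixmier}
\author{Claude}
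\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a partition $\mu$ of $w$, let $A_\mu(z,q)$ be the generating function of the $\SL_2$-plethysm coefficients of $s_\mu[s_h]$. We determine the least common denominator of these rational functions for every $w\geqslant 3$, and show that it is attained at $\mu=(w)$. The coefficient of $q$ in $A_{(w)}$ is the Poincar\'e series of the invariants of a binary form of degree $w$. We find its denominator in lowest terms, which proves a conjecture of Dixmier from 1985. The key step is a positivity property of the leading coefficient at a well-chosen root of unity. We also prove two conjectures of Guti\'errez, Orellana, Saliola, Schilling and Zabrocki: $A_\mu$ has a denominator given by the hook lengths of $\mu$ when $w\geqslant3$, and it enumerates the lattice points of a disjoint union of cones.
\end{abstract}

\maketitle

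\tableofcontents

\section{Introduction}
\label{sec:intro}

The plethysm $s_\mu[s_\nu]=\sum_\lambda \aaa_{\mu[\nu]}^\lambda s_\lambda$ is the character of a composition of two Schur functors. No positive rule for its coefficients is known in general. For the group $\SL_2$ and $\nu=(h)$ the expansion reads
\[
s_\mu[s_h](q^{-1},q)=\sum_{k\geqslant1}a_{\mu[h]}^{[k]}\,[k]_q,
\qquad [k]_q=\frac{q^k-q^{-k}}{q-q^{-1}}.
\]
Guti\'errez, Orellana, Saliola, Schilling and Zabrocki~\cite{GOSSZ} collect these \emph{$\SL_2$-plethysm coefficients} in the series
\[
A_\mu(z,q)=\sum_{k\geqslant1}\sum_{h\geqslant0}a_{\mu[h]}^{[k]}\,q^kz^h .
\]
Let $I_w$ be the set of positive integers among $w,w-2,w-4,\ldots$, and put
\[
E_w(z,q)=\prod_{m\in I_w}(1-q^mz).
\]
They prove in~\cite[\S4.2]{GOSSZ} that $d_wA_\mu$ is a polynomial for all $\mu\vdash w$, where
\[
d_w(z,q)=E_w(z,q)\cdot
\begin{cases}
(1-z)\prod_{i=1}^w(1-z^i), & \text{for $w$ even,}\\
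\prod_{i=1}^w(1-z^{2i}), & \text{for $w$ odd,}
\end{cases}
\]
and they conjecture a smaller denominator built from the hook lengths of $\mu$.

The case of one row belongs to classical invariant theory. By Hermite reciprocity, the coefficient of $q$ in $A_{(w)}(z,q)$ is the Poincar\'e series
\[
P_w(z)=\sum_{h\geqslant0}\dim\big(\Sym^h\Sym^w\CC^2\big)^{\SL_2}\,z^h
\]
of the invariants of a binary form of degree $w$. Dixmier~\cite[Conj.~1]{Dixmier} conjectured that for $w\geqslant3$ its denominator in lowest terms is
\begin{equation}
\label{eq:D}
D_w(z)=
\begin{cases}
\prod_{i=2}^{w-1}(1-z^{2i}), & \text{for $w$ odd,}\\[1ex]
(1+z)\prod_{i=2}^{w-1}(1-z^i), & \text{for $w\equiv2\pmod 4$,}\\[1ex]
\dfrac{1+z}{1+z^{w/2-1}}\prod_{i=2}^{w-1}(1-z^i), & \text{for $w\equiv0\pmod 4$.}
\end{cases}
\end{equation}
We quote the conjecture in the form given by {\DJ}okovi\'c~\cite[\S6]{Djokovic}. Dixmier checked it for $w\leqslant16$ and {\DJ}okovi\'c for $w\leqslant30$, by an algorithm later justified in~\cite{BBS}. Derksen~\cite{Derksen} proved that $D_w$ is the \emph{universal} denominator of the ring of invariants. In particular $D_wP_w$ is a polynomial, but his result leaves open whether a further cancellation occurs. To our knowledge this question has remained open.

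We prove the following results. In (1)--(4) we assume $w\geqslant3$.
\begin{enumerate}
\item
The least common denominator of the series $A_\mu(z,q)$ with $\mu\vdash w$ is
\[
D_w(z)\,E_w(z,q),
\]
and this is the denominator of $A_{(w)}(z,q)$ in lowest terms (see Theorem~\ref{thm:optimal}). This is the best possible form of the theorem of~\cite{GOSSZ} quoted above.

\item
Dixmier's conjecture is true: $D_w(z)$ is the denominator of $P_w(z)$ in lowest terms (see Theorem~\ref{thm:Dixmier}).

\item
Put $\delta=1$ for $w$ even and $\delta=2$ for $w$ odd. For every $\mu\vdash w$,
\[
\frac{\prod_{c\in\mu}\big(1-z^{\delta\,\hl(c)}\big)}{(1-z^\delta)^2}\,E_w(z,q)\,A_\mu(z,q)\in\ZZ[z,q],
\]
where $\hl(c)$ is the hook length of $c$ (see Corollary~\ref{cor:hook}). This proves the conjecture of~\cite[\S4.1]{GOSSZ}, and strengthens it by a factor $(1+z)^2$ when $w$ is odd. The conjecture fails for $w\leqslant2$.

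\item
We give a finite test for the exact order of each pole of each $A_\mu$ (see Theorem~\ref{thm:criterion}). Whether the hook length bound is attained at a given root of unity is decided by an explicit sum attached to a core of $\mu$ (see Theorem~\ref{thm:core}). We do not obtain a closed product formula for the denominator of an arbitrary $A_\mu$.

\item
For every $\mu$, the series $A_\mu$ is a weighted generating function of the lattice points of a disjoint union of translated rational cones, as conjectured in~\cite[\S\S1 and 5]{GOSSZ}. The same holds for $\GL_n$-plethysm coefficients (see Theorem~\ref{thm:cones}).
\end{enumerate}

Our starting point is a formula of the kind found by Springer~\cite{Springer} for $P_w$ and by Bedratyuk~\cite{Bedratyuk} for $A_{(w)}$. It expresses the polar part at a root of unity $\zeta$ as a sum over other roots of unity $\xi$. In $A_\mu$ the variable $q$ keeps the contributions of different $\xi$ apart. In $P_w$ it is no longer there, and the difficulty is to show that the sum does not vanish. We do this by grouping its terms and replacing $\zeta$ by a conjugate for which all the groups have the same argument.

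In Section~\ref{sec:poles} we derive the formula and the test for pole orders. Section~\ref{sec:hooks} contains the upper bounds on the denominator. In Section~\ref{sec:Dixmier} we prove Dixmier's conjecture and deduce the optimality in (1). Section~\ref{sec:cones}, which is independent of the others, treats the decomposition into cones.

\section{The poles of $A_\mu(z,q)$}
\label{sec:poles}

In this section we write $A_\mu$ as a finite sum of algebraic functions and read off its poles. Until the end of Section~\ref{sec:Dixmier}, $\mu$ is a partition of $w\geqslant3$.

\subsection{Preliminaries}
\label{ss:prelim}

The \emph{denominator} of a rational function regular at the origin always means the denominator in lowest terms, with constant term $1$. Let $\phi_e$ be the $e$th cyclotomic polynomial, normalized by $\phi_e(0)=1$. Recall that $\delta=1$ for $w$ even and $\delta=2$ for $w$ odd. The \emph{level} of a root of unity $\zeta$ is the order of $\zeta^\delta$. For a root of unity $\xi$ we write $d(\xi)$ for the order of $\xi^2$.

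An integer $r\equiv w\pmod2$ is \emph{$e$-admissible} if $\gcd(\delta r/2,e)=1$. This depends only on $r$ modulo $2e$. For $r\equiv w\pmod 2$ we have $(\xi^r)^\delta=(\xi^2)^{\delta r/2}$. Hence
\begin{equation}
\label{eq:level}
\text{the level of $\xi^r$ divides $d(\xi)$, with equality iff $r$ is $d(\xi)$-admissible.}
\end{equation}

The \emph{content} of a cell $c=(i,j)$ is $\ct(c)=j-i$. Let $b_e(\mu)$ be the number of cells of $\mu$ whose hook length is divisible by $e$. The \emph{$e$-core} of $\mu$ is obtained by removing rim hooks of length $e$ for as long as possible, and exactly $b_e(\mu)$ of them are removed~\cite[\S2.7]{JK}. Thus $b_e(\mu)\leqslant\lfloor w/e\rfloor$. If $b_e(\mu)\geqslant1$, then $\mu$ has a hook of length exactly $e$, so $b_d(\mu)<b_e(\mu)$ for every proper multiple $d$ of $e$.

We will use the \emph{centered B-splines}~\cite{Schoenberg}
\[
B_n(t)=\frac1{(n-1)!}\sum_{i=0}^n(-1)^i\binom ni\Big(t+\frac n2-i\Big)_+^{n-1},\qquad n\geqslant1,
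\]
where $t_+^k=t^k$ for $t>0$ and $t_+^k=0$ otherwise. The function $B_1$ is the indicator of $(-\frac12,\frac12]$, and $B_n$ is its $n$-fold convolution. For $n\geqslant2$ it is even, continuous, strictly decreasing on $[0,n/2]$, and zero on $[n/2,\infty)$. In particular, for all $n\geqslant 1$,
\begin{equation}
\label{eq:Bpos}
B_n(t)=B_n(-t)>0\quad\text{for $|t|<\tfrac12$},\qquad B_n(\pm1)<B_n(0).
\end{equation}
For a Laurent polynomial $p(u)=\sum_yp_yu^y$ and $d,n\geqslant1$, the binomial theorem gives
\begin{equation}
\label{eq:spline}
\sum_{m>0}m^{n-1}\,[u^m]\,(u^d-u^{-d})^np(u)=(n-1)!\,(2d)^{n-1}\sum_yp_y\,B_n\Big(\frac y{2d}\Big).
\end{equation}
Here and below $[u^m]$ extracts a coefficient.

\subsection{A formula of Springer type}

Define rational functions $G_m(x)$, for $m\in\{-w,-w+2,\ldots,w\}$, by
\begin{equation}
\label{eq:G}
\sum_mG_m(x)\,u^m=(1-x^2)\prod_{c\in\mu}\frac{ux^{-\ct(c)}-u^{-1}x^{\ct(c)}}{x^{-\hl(c)}-x^{\hl(c)}}.
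\end{equation}
None of them is zero, because each coefficient in the product of the numerators is, up to sign, a nonempty sum of powers of $x$. Since
\[
\sum_{c\in\mu}\hl(c)=\sum_{(i,j)\in\mu}(i+j-1)>\sum_{c\in\mu}|\ct(c)|,
\]
we have $G_m\in x\ZZ[[x]]$. The finite poles of $G_m$ are roots of unity. The pole at $\xi$ has order at most $b_{d(\xi)}(\mu)$, and at most $w-1$ if $\xi=\pm1$.

\begin{proposition}
\label{prop:formula}
We have
\begin{equation}
\label{eq:formula}
\frac zq\,A_\mu(z,q)=\sum_{m\in I_w}\frac1m\sum_{x^m=z}\frac{G_m(x)}{1-qx}.
\end{equation}
\end{proposition}

\begin{proof}
By the hook-content formula~\cite[Thm.~7.21.2]{EC2}, setting $u=x^{-h-1}$ in~\eqref{eq:G} gives $(1-x^2)s_\mu[s_h](x^{-1},x)$. As $(1-x^2)[k]_x=x^{1-k}-x^{1+k}$, it follows that
\[
a_{\mu[h]}^{[k]}=\sum_m\,[x^{m(h+1)-(k-1)}]\,G_m(x)\qquad\text{for $k\geqslant1$ and $h\geqslant0$.}
\]
The terms with $m\leqslant0$ vanish because $G_m\in x\ZZ[[x]]$, and for the same reason the right-hand side is zero at $h=-1$. Multiplying by $q^{k-1}z^{h+1}$ and summing gives
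\[
\frac zq\,A_\mu(z,q)=\sum_{m\in I_w}\sum_{H\geqslant0}z^H\,[x^{mH}]\,\frac{G_m(x)}{1-qx}.
\]
The inner sum is the average of $G_m(x)/(1-qx)$ over the $m$th roots $x$ of $z$.
\end{proof}

\begin{corollary}
\label{cor:shape}
The denominator of $A_\mu$ is $E_w(z,q)\Delta_\mu(z)$, where
\[
\Delta_\mu(z)=\prod_{e\geqslant1}\phi_e(z^\delta)^{o_e(\mu)}
\]
for some nonnegative integers $o_e(\mu)$, almost all zero. The numerator lies in $\ZZ[z,q]$.
\end{corollary}

\begin{proof}
If $x^m=z$, then $1/(1-qx)=\sum_{i=0}^{m-1}(qx)^i/(1-q^mz)$. Each sum $\sum_{x^m=z}x^iG_m(x)$ lies in $\QQ(z)$, vanishes at $z=0$, and has finite poles only at roots of unity. So the denominator of $A_\mu$ divides $E_w$ times a product of cyclotomic polynomials in $z$.

Fix a transcendental $z$ with $0<|z|<1$ and an $m$th root $x$ of $z$, where $m\in I_w$. Exactly one term of~\eqref{eq:formula} has a pole at $q=1/x$, since $|x|$ determines $m$ and $G_m(x)\neq0$. Hence the irreducible polynomial $1-q^mz$ divides the denominator.

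The coefficient $a_{\mu[h]}^{[k]}$ vanishes unless $k\equiv wh+1\pmod2$. For $w$ odd this gives $A_\mu(-z,-q)=-A_\mu(z,q)$, so $\Delta_\mu$ is a polynomial in $z^2$. Finally, the numerator is the product of two power series with integer coefficients.
\end{proof}

\subsection{The order of a pole}

Fix a root of unity $\zeta$. For a root of unity $\xi$ and $n\geqslant1$, put
\[
T_{n,\xi}(x)=\sum_{m\in I_w,\ \xi^m=\zeta}m^{n-1}G_m(x).
\]
This sum is empty for all but finitely many $\xi$.

\begin{theorem}
\label{thm:criterion}
Let $\zeta$ have level $e$. Then $o_e(\mu)$ is the largest $n\geqslant1$ such that, for some $\xi$, the function $T_{n,\xi}$ has a pole of order at least $n$ at $x=\xi$. If there is no such $n$, then $o_e(\mu)=0$.
\end{theorem}

\begin{proof}
Put $z=\zeta\exp(s)$. Then $o_e(\mu)$ is the order of the pole of~\eqref{eq:formula} at $s=0$, over the field $\CC(q)$. The solutions of $x^m=z$ are $x=\xi\exp(s/m)$ with $\xi^m=\zeta$. For any Laurent series $f(\tau)$ we have $[s^{-n}]\,m^{-1}f(s/m)=m^{n-1}[\tau^{-n}]f(\tau)$. Therefore the coefficient of $s^{-n}$ in~\eqref{eq:formula} is
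\begin{equation}
\label{eq:polar}
\sum_\xi\,[\tau^{-n}]\,\frac{T_{n,\xi}(\xi\exp\tau)}{1-q\xi\exp\tau}.
\end{equation}
The coefficient of $\tau^r$ in $1/(1-q\xi\exp\tau)$ is a rational function of $q$ whose only pole is at $\xi^{-1}$, and this pole has order exactly $r+1$. So if $T_{n,\xi}$ has a pole of order $n+r\geqslant n$ at $\xi$, then the summand indexed by $\xi$ has a pole of order $r+1$ at $q=\xi^{-1}$, and no other pole. Otherwise the summand is zero. Nonzero summands have different poles and cannot cancel.
\end{proof}

\section{Hook lengths and the denominator}
\label{sec:hooks}

In this section we bound the exponents $o_e(\mu)$ in two ways: first by the hook lengths of $\mu$, and then in terms of $w$ alone.

\subsection{The hook length bound}

We begin with the pole at $z=1$, which accounts for the factor $(1-z)^2$ observed in~\cite{GOSSZ}.

\begin{proposition}
\label{prop:one}
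We have $o_1(\mu)=w-2$.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:criterion} with $\zeta=1$. If $d(\xi)\geqslant2$, then the pole of $T_{n,\xi}$ at $\xi$ has order at most $\lfloor w/2\rfloor\leqslant w-2$.

If $\xi=\pm1$, then $T_{n,\xi}$ is either the empty sum or the sum over all of $I_w$, and for $\xi=1$ it is the latter. By~\eqref{eq:G},
\[
G_m(\xi\exp\tau)=\gamma\,\tau^{1-w}\,[u^m](u-u^{-1})^w+O(\tau^{2-w}),
\]
where $\gamma\neq0$ does not depend on $m$. So when the sum is nonempty, the coefficient of $\tau^{1-w}$ in $T_{n,\xi}(\xi\exp\tau)$ is $\gamma\sigma_n$, where $\sigma_n=\sum_{m>0}m^{n-1}[u^m](u-u^{-1})^w$. Apply~\eqref{eq:spline} with $d=1$ and $p(u)=(u-u^{-1})^{w-n}$. Up to positive factors,
\begin{align*}
\sigma_{w-1}&\quad\text{is}\quad B_{w-1}(\tfrac12)-B_{w-1}(-\tfrac12)=0,\\
\sigma_{w-2}&\quad\text{is}\quad B_{w-2}(1)-2B_{w-2}(0)+B_{w-2}(-1)<0.
\end{align*}
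Hence the condition of Theorem~\ref{thm:criterion} fails for $n\geqslant w-1$ and holds for $n=w-2$.
\end{proof}

For $e\geqslant2$, let $\kappa$ be the $e$-core of $\mu$ and let $\eta$ be a primitive $e$th root of unity. Define the \emph{core polynomial}
\begin{equation}
\label{eq:corepoly}
p(u)=\sum_yp_yu^y=u^{-|\kappa|}\prod_{c\in\kappa}\big(u^2-\eta^{\ct(c)}\big).
\end{equation}
Its exponents lie in $\{-|\kappa|,-|\kappa|+2,\ldots,|\kappa|\}$.

\begin{theorem}
\label{thm:core}
Let $e\geqslant2$ and $b=b_e(\mu)$. Then $o_e(\mu)\leqslant b$. If $b\geqslant1$, equality holds if and only if
\begin{equation}
\label{eq:coresum}
\sum_{y\,\equiv\, r-be\ (\mathrm{mod}\ 2e)}p_y\,B_b\Big(\frac y{2e}\Big)\neq0
\end{equation}
for some $e$-admissible integer $r$.
\end{theorem}

The values of $B_b$ in~\eqref{eq:coresum} are rational, so the condition does not depend on $\eta$.

\begin{proof}
Let $\zeta$ have level $e$. If the sum $T_{n,\xi}$ is nonempty, then $e$ divides $d(\xi)$ by~\eqref{eq:level}. Its pole at $\xi$ thus has order at most $b_{d(\xi)}(\mu)\leqslant b$, which proves the inequality.

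Let $b\geqslant1$. By Section~\ref{ss:prelim}, a pole of order $b$ can occur only if $d(\xi)=e$. For such $\xi$ put $\eta=\xi^2$. The $e$ cells of a rim hook have consecutive contents, so the product of $u^2-\eta^{\ct(c)}$ over a rim hook of length $e$ is $u^{2e}-1$. Hence~\eqref{eq:G} gives
\[
G_m(\xi\exp\tau)=\gamma\,\tau^{-b}\,[u^m](u^e-u^{-e})^bp(u)+O(\tau^{1-b}),
\]
where $\gamma\neq0$ does not depend on $m$.

The integers $m\equiv w\pmod2$ with $\xi^m=\zeta$, if there are any, form one class $r$ modulo $2e$, and $r$ is $e$-admissible by~\eqref{eq:level}. Only the terms of $p$ with $y\equiv r-be\pmod{2e}$ contribute to these $m$. By~\eqref{eq:spline}, the coefficient of $\tau^{-b}$ in $T_{b,\xi}(\xi\exp\tau)$ is a nonzero multiple of the sum in~\eqref{eq:coresum}. Every $e$-admissible $r$ arises in this way, by taking $\zeta=\xi^r$. Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

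\begin{corollary}
\label{cor:hook}
For every $\mu\vdash w\geqslant3$,
\[
\frac{\prod_{c\in\mu}\big(1-z^{\delta\,\hl(c)}\big)}{(1-z^\delta)^2}\,E_w(z,q)\,A_\mu(z,q)\in\ZZ[z,q].
\]
\end{corollary}

\begin{proof}
The fraction equals $\phi_1(z^\delta)^{w-2}\prod_{e\geqslant2}\phi_e(z^\delta)^{b_e(\mu)}$. It is a multiple of $\Delta_\mu$ by Proposition~\ref{prop:one} and Theorem~\ref{thm:core}.
\end{proof}

\begin{remark}
The conjecture in~\cite[\S4.1]{GOSSZ} is this statement with $(1-z)^2$ in place of $(1-z^\delta)^2$, for all $w\geqslant1$. For $w\leqslant2$ we have $A_{(1)}=q/(1-qz)$, $A_{(2)}=q/((1-z^2)(1-q^2z))$ and $A_{(1,1)}=zA_{(2)}$. In each case the conjectured polynomial has a pole at $z=1$.
\end{remark}

The criterion simplifies when the core is small compared with $e$ or with $b$.

\begin{corollary}
\label{cor:sharp}
Let $e\geqslant3$ and $b=b_e(\mu)\geqslant1$. Suppose that $|\kappa|<e$, or that $b$ is sufficiently large in terms of $e$ and $\kappa$. Then $o_e(\mu)=b$ if and only if $p_y\neq0$ for some $y$ such that $y+be$ is $e$-admissible. In particular, $o_e(\mu)=b$ if moreover $\gcd(w,e)=1$.
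\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:core}. Conversely, suppose that the sum in~\eqref{eq:coresum} involves a nonzero $p_y$. If $|\kappa|<e$, it involves only one, and $B_b(y/2e)>0$ by~\eqref{eq:Bpos}.

For large $b$, Fourier inversion turns the sum into
\[
\frac1{2\pi}\int_{-\infty}^\infty g(t)\Big(\frac{\sin(t/2)}{t/2}\Big)^b\,dt,
\qquad g(t)=\sum_{y\,\equiv\, r-be\ (\mathrm{mod}\ 2e)}p_y\cos\frac{yt}{2e}.
\]
The range of summation cannot contain both $y$ and $-y$. Otherwise $e$ would divide $r$, which is impossible for an $e$-admissible $r$ when $e\geqslant3$. So $g$ is a nonzero, bounded, even, analytic function. If $ct^{2k}$ is its first nonzero Taylor term, then by Laplace's method the integral is asymptotic to a positive multiple of $c\,b^{-k-1/2}$. Only finitely many functions $g$ occur for given $e$ and $\kappa$, so the sum is nonzero for all large $b$.

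For the last claim take $y=|\kappa|$, so that $p_y=1$ and $y+be=w$.
\end{proof}

\subsection{A common denominator}

Call an integer $e\geqslant2$ \emph{exceptional} for $w$ if one of the following holds:
\begin{itemize}
\item[(E1)] $e$ divides $w$, and it is not the case that $e=2$ and $w\equiv2\pmod4$;
\item[(E2)] $w\equiv0\pmod4$, and $e>2$ is an even divisor of $w-2$.
\end{itemize}
Counting cyclotomic factors in~\eqref{eq:D} gives $D_w(z)=\prod_e\phi_e(z^\delta)^{N_e}$, where $N_1=w-2$ and, for $e\geqslant2$,
\begin{equation}
\label{eq:N}
N_e=\begin{cases}
\lfloor w/e\rfloor-1, & \text{if $e$ is exceptional,}\\
\lfloor w/e\rfloor, & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}
\label{lem:exceptional}
Let $2\leqslant e\leqslant w$ and write $w=be+\rho$ with $0\leqslant\rho<e$. Then $e$ is exceptional if and only if none of the integers $be+y$ with $y\in\{-\rho,-\rho+2,\ldots,\rho\}$ is $e$-admissible.
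\end{lemma}

\begin{proof}
Suppose that $w$ or $e$ is odd. Then $be+y$ is admissible if and only if $\gcd(y,e)=1$, and $e$ is exceptional if and only if $\rho=0$. If $\rho=0$, the only value $y=0$ fails. If $\rho$ is odd, take $y=1$. If $\rho>0$ is even, then $e$ is odd and we take $y=2$.

Suppose that $w$ and $e$ are even, so that $\rho$ is even. Then $be+y$ is admissible if and only if $be/2+y/2$ is coprime to $e$. Note that every odd prime factor of $e$ divides $be/2$.

If $be/2$ is even, then $y=0$ fails and $y=2$ works. So all values fail exactly when $\rho=0$. This is (E1), and (E2) cannot hold.

If $be/2$ is odd, then $y=\pm2$ fails, $y=4$ works, and $y=0$ works only for $e=2$. So all values fail exactly when $e>2$ and $\rho\in\{0,2\}$. These are (E1) and (E2), respectively.
\end{proof}

\begin{proposition}
\label{prop:upper}
For every $\mu\vdash w$, the polynomial $\Delta_\mu$ divides $D_w$.
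\end{proposition}

\begin{proof}
We must show that $o_e(\mu)\leqslant N_e$. For $e=1$ this is Proposition~\ref{prop:one}. For $e\geqslant2$ it follows from $o_e(\mu)\leqslant b_e(\mu)\leqslant\lfloor w/e\rfloor$, unless $e$ is exceptional and $b_e(\mu)=\lfloor w/e\rfloor$. In that case $|\kappa|=\rho$. By Lemma~\ref{lem:exceptional} all the sums in~\eqref{eq:coresum} vanish, so $o_e(\mu)\leqslant\lfloor w/e\rfloor-1$.
\end{proof}

\begin{remark}
The coefficient of $q^k$ in $A_\mu$ is the Hilbert series of a finitely generated module over the ring of invariants of a binary form of degree $w$. Proposition~\ref{prop:upper} can therefore also be deduced from Derksen's theorem~\cite{Derksen}. That theorem does not give the hook length bound, nor the lower bound of the next section.
\end{remark}

\begin{example}
Let $\mu=(4,1)$, with hook lengths $5,3,2,1,1$. We have $o_1=3$, and $o_5=0$ because $5$ is exceptional. The $3$-core is $(1,1)$, so $o_3=1$ by Corollary~\ref{cor:sharp}. The $2$-core is $(2,1)$, with core polynomial $u^3+u-u^{-1}-u^{-3}$, so $o_2=1$ by Theorem~\ref{thm:core}. Thus
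\[
\Delta_{(4,1)}=(1-z^2)(1-z^4)(1-z^6).
\]
This is the greatest common divisor of our two bounds. That divisor is not always exact: for $\mu=(2,2)$ it is $(1-z^2)(1-z^3)$, while $\Delta_{(2,2)}=(1-z)(1-z^3)$ by~\cite[Table~1]{GOSSZ}.
\end{example}

\section{A conjecture of Dixmier}
\label{sec:Dixmier}

In this section we show that every factor of $D_w$ already occurs in the denominator of $P_w$.

\subsection{The leading coefficient}

Write $(t)_j=(1-t)(1-t^2)\cdots(1-t^j)$. For $\mu=(w)$, the $q$-binomial theorem applied to~\eqref{eq:G} gives
\[
G_{w-2j}(x)=(1-x^2)\,\frac{(-1)^jx^{w+j(j-1)}}{(x^2)_j\,(x^2)_{w-j}}
=\frac{x^{w-2j}(1-x^2)}{(x^{-2})_j\,(x^2)_{w-j}}.
\]
Setting $q=0$ in~\eqref{eq:formula}, we recover Springer's formula~\cite{Springer}:
\begin{equation}
\label{eq:Springer}
P_w(z)=\sum_{0\leqslant j<w/2}\frac1{w-2j}\sum_{x^{w-2j}=z}\frac{1-x^2}{(x^{-2})_j\,(x^2)_{w-j}}.
\end{equation}

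Until the end of Section~\ref{ss:positivity}, assume that $w\neq4$. Fix $e\geqslant2$ with $N:=N_e\geqslant1$, and a root of unity $\zeta$ of level $e$. A \emph{triple} $(\xi,a,a')$ consists of a root of unity $\xi$ and two integers satisfying
\[
0\leqslant a,a'<d(\xi),\qquad a+a'\equiv w\pmod{d(\xi)},\qquad \xi^{w-2a}=\zeta.
\]
Its \emph{degree} is the integer $(w-a-a')/d(\xi)$. Given a triple, we always write $\eta=\xi^2$, and we put
\[
W(\xi,a,a')=(\eta^{-1})_a\,(\eta)_{a'}\neq0.
\]
Let $\mathcal T$ be the set of triples of degree $N$.

\begin{lemma}
\label{lem:triples}
Every triple has degree at most $N$. The set $\mathcal T$ is nonempty, and $d(\xi)=e$ for all of its elements.
\end{lemma}

\begin{proof}
Write $w=be+\rho$ with $0\leqslant\rho<e$. By~\eqref{eq:level}, $d(\xi)$ is a multiple of $e$ for every triple.

Consider first triples with $d(\xi)=e$. For these, $w-2a$ is $e$-admissible. Conversely, let $0\leqslant a<e$ and let $r=w-2a$ be $e$-admissible. There is a primitive $e$th root of unity $\eta$ with $\eta^{\delta r/2}=\zeta^\delta$, and one of its square roots $\xi$ satisfies $\xi^r=\zeta$. So $a$ occurs in a triple with $d(\xi)=e$. The degree of such a triple is $b$ if $a\leqslant\rho$, and $b-1$ if $a>\rho$.

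If $e$ is not exceptional, then Lemma~\ref{lem:exceptional} provides an admissible $w-2a$ with $0\leqslant a\leqslant\rho$, so the degree $b=N$ occurs. If $e$ is exceptional, the same lemma shows that it does not. In that case either $w$ is even or $e$ is odd. Hence $\delta(w-2a)/2$ runs through all residues modulo $e$ as $a$ does, and the degree $b-1=N$ occurs.

Triples with $d(\xi)\geqslant2e$ have degree at most $\lfloor b/2\rfloor$. This is less than $N$ unless $e$ is exceptional and $b=2$. Since $b$ is odd under (E2), we would then have $w=2e$. A triple of positive degree with $d(\xi)\geqslant 2e$ would have $d(\xi)=w$ and $a=a'=0$. Then $\zeta=\eta^{e}=-1$, so $e=2$ and $w=4$, which we have excluded.
\end{proof}

\begin{proposition}
\label{prop:leading}
The coefficient of $s^{-N}$ in $P_w(\zeta\exp s)$ is
\begin{equation}
\label{eq:leading}
\frac{(-1)^N}{2Ne^{N+1}}\sum_{(\xi,a,a')\in\mathcal T}B_N\Big(\frac{a'-a}{2e}\Big)\,\frac{1-\re\eta}{W(\xi,a,a')}.
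\end{equation}
\end{proposition}

\begin{proof}
For $z=\zeta\exp s$, the terms of~\eqref{eq:Springer} are indexed by pairs $(j,\xi)$ with $m=w-2j>0$ and $\xi^m=\zeta$, through $x=\xi\exp(\tau)$ and $\tau=s/m$. Put $d=d(\xi)\geqslant2$ and write
\[
j=id+a,\qquad w-j=i'd+a',\qquad 0\leqslant a,a'<d.
\]
Then $(\xi,a,a')$ is a triple of degree $n=i+i'$. Since $(\eta)_{d-1}=d$, as $\tau\to0$ we have
\[
(x^{-2})_j\sim i!\,(2d^2\tau)^i\,(\eta^{-1})_a,
\qquad
(x^2)_{w-j}\sim i'!\,(-2d^2\tau)^{i'}\,(\eta)_{a'}.
\]
So the term indexed by $(j,\xi)$ is asymptotic to
\[
\frac{1-\eta}{n!\,(-2d^2)^n\,W(\xi,a,a')}\;(-1)^i\binom ni\,m^{n-1}\,s^{-n}.
\]
By Lemma~\ref{lem:triples}, only triples in $\mathcal T$ contribute to $s^{-N}$, and they have $d=e$. A given triple in $\mathcal T$ arises from exactly those $0\leqslant i\leqslant N$ for which $m=(N-2i)e+a'-a$ is positive. By~\eqref{eq:spline}, the sum of $(-1)^i\binom Ni m^{N-1}$ over these $i$ is $(N-1)!\,(2e)^{N-1}B_N\big(\frac{a'-a}{2e}\big)$. This proves~\eqref{eq:leading} with $1-\eta$ in place of $1-\re\eta$.

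The map $(\xi,a,a')\mapsto(\xi^{-1},a',a)$ is an involution of $\mathcal T$, because $(w-2a)+(w-2a')=2Ne$ and $\xi^{2e}=1$. It preserves $W$. It also preserves the value of $B_N$, by~\eqref{eq:Bpos} and $|a'-a|<e$. It sends $\eta$ to its complex conjugate, so averaging over it replaces $1-\eta$ by $1-\re\eta$.
\end{proof}

\subsection{A positivity lemma}
\label{ss:positivity}

In~\eqref{eq:leading}, the numbers $B_N\big(\frac{a'-a}{2e}\big)$ and $1-\re\eta$ are positive. It remains to control the argument of $W$. For this we choose a particular root of unity of level $e$:
\begin{equation}
\label{eq:choice}
\zeta=\begin{cases}
\exp(\pi\ii/e), & \text{if $w$ is odd,}\\
-\exp(\pi\ii/e), & \text{if $w$ is even and $e$ is odd,}\\
\exp(2\pi\ii/e), & \text{if $w$ and $e$ are even.}
\end{cases}
\end{equation}
In the middle case $\zeta=\exp\big(2\pi\ii\,\frac{(e+1)/2}{e}\big)$, which does have order $e$.

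\begin{lemma}
\label{lem:ray}
For $\zeta$ as in~\eqref{eq:choice}, the numbers $W(\xi,a,a')$ with $(\xi,a,a')\in\mathcal T$ all have the same argument.
\end{lemma}

\begin{proof}
Put $\theta=\exp(2\pi\ii/e)$ if $w$ and $e$ are both even, and $\theta=\exp(\pi\ii/e)$ otherwise. Then $\zeta=\pm\theta$, and every $e$th root of unity is a power of $\theta$.

We first check that $\xi^e\in\{1,-1\}$ may be taken to be the same for all triples in $\mathcal T$. If $e$ is even, then $\xi^e=\eta^{e/2}=-1$. If $w$ is odd, then $\xi^e=\xi^{e(w-2a)}=\zeta^e=-1$. If $w$ is even and $e$ is odd, then replacing $\xi$ by $-\xi$ gives a triple with the same $W$, so we may assume $\xi^e=1$. Since $\zeta=\xi^{Ne+a'-a}$, the number
\[
\omega:=\xi^{e+a'-a}=(\xi^e)^{1-N}\zeta
\]
does not depend on the triple. Write $\omega=\varepsilon\theta$ with $\varepsilon=\pm1$.

The sum $a+a'=w-Ne$ does not depend on the triple either, and so neither does $\ell=|a+a'+1-e|$. Note that $\ell\leqslant e-1$. From $(\eta^{-1})_a=\prod_{l=e-a}^{e-1}(1-\eta^l)$ and $(\eta)_{e-1}=e$ we get
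\[
W(\xi,a,a')=\begin{cases}
e\,\Pi, & \text{with $L=\{e-a,\ldots,a'\}$, if $a+a'\geqslant e$,}\\
e/\Pi, & \text{with $L=\{a'+1,\ldots,e-a-1\}$, if $a+a'<e$,}
\end{cases}
\]
where $\Pi=\prod_{l\in L}(1-\eta^l)\neq0$. The same case holds for all triples. In both cases $L$ consists of $\ell$ consecutive integers placed symmetrically about $(e+a'-a)/2$. So the numbers $\eta^l$ with $l\in L$ are the numbers $\omega\xi^k$ with $k=1-\ell,3-\ell,\ldots,\ell-1$.

For each such $k>0$, pair the factors indexed by $k$ and $-k$:
\begin{equation}
\label{eq:pair}
(1-\omega\xi^k)(1-\omega\xi^{-k})=2\theta\,\big(\re\theta-\re(\varepsilon\xi^k)\big).
\end{equation}
The number $\varepsilon\xi^k=\theta^{-1}\cdot\omega\xi^k$ is a power of $\theta$, since $\omega\xi^k$ is a power of $\eta$. It is not $1$, because $0<k<e$ implies $\xi^{2k}\neq1$. Among the powers of $\theta$ other than $1$, the largest real part is that of $\theta$. Hence the last factor in~\eqref{eq:pair} is nonnegative, and it is positive because $\Pi\neq0$.

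It follows that $\Pi$ is a positive multiple of $\theta^{\ell/2}$ if $\ell$ is even, and of $\theta^{(\ell-1)/2}(1-\omega)$ if $\ell$ is odd. Neither depends on the triple.
\end{proof}

\begin{example}
Let $w=5$ and $e=2$, so that $N=2$ and $\zeta=\ii$. Then $\mathcal T$ consists of $(\ii,0,1)$ and $(-\ii,1,0)$, both with $\eta=-1$ and $W=2$. As $B_2(\frac14)=\frac34$, the coefficient~\eqref{eq:leading} is $\frac1{32}\cdot2\cdot\frac34=\frac3{64}$. This agrees with the classical series
\[
P_5(z)=\frac{1+z^{18}}{(1-z^4)(1-z^8)(1-z^{12})},
\]
which at $z=\ii\exp s$ is asymptotic to $(-18s)/(-384s^3)=\frac3{64}s^{-2}$.
\end{example}

\subsection{The exact denominators}

We can now prove the two main theorems.

\begin{theorem}[Dixmier's conjecture]
\label{thm:Dixmier}
For every $w\geqslant3$, the denominator of $P_w(z)$ in lowest terms is $D_w(z)$.
\end{theorem}

\begin{proof}
Since $P_w$ is the value of $A_{(w)}/q$ at $q=0$ and $E_w(z,0)=1$, the denominator of $P_w$ divides $\Delta_{(w)}$. By Proposition~\ref{prop:upper} it divides $D_w$.

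For the converse, note that $P_w\in\QQ(z^\delta)$. So it suffices to find, for each $e$ with $N_e\geqslant1$, one root of unity of level $e$ at which $P_w$ has a pole of order at least $N_e$. For $e=1$ we use the classical fact that the pole at $z=1$ has order $w-2$, the Krull dimension of the ring of invariants~\cite{Hilbert}. For $w=4$ that ring is freely generated in degrees $2$ and $3$, so $P_4=1/D_4$.

In the remaining cases take $\zeta$ as in~\eqref{eq:choice}. The sum in~\eqref{eq:leading} is nonempty by Lemma~\ref{lem:triples}. Its terms are nonzero and have the same argument, by~\eqref{eq:Bpos} and Lemma~\ref{lem:ray}. Hence it is not zero, and $P_w$ has a pole of order at least $N_e$ at $\zeta$.
\end{proof}

\begin{theorem}
\label{thm:optimal}
Let $w\geqslant3$. For every $\mu\vdash w$,
\[
D_w(z)\,E_w(z,q)\,A_\mu(z,q)\in\ZZ[z,q].
\]
For $\mu=(w)$, the polynomial $D_wE_w$ is the denominator in lowest terms. In particular, it is the least common denominator of the series $A_\mu$ with $\mu\vdash w$.
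\end{theorem}

\begin{proof}
The first claim follows from Corollary~\ref{cor:shape} and Proposition~\ref{prop:upper}. By Theorem~\ref{thm:Dixmier} and its proof, $D_w$ divides $\Delta_{(w)}$. Hence $\Delta_{(w)}=D_w$.
\end{proof}

\section{Cones and $\GL_n$-plethysm coefficients}
\label{sec:cones}

In this section we prove the conjecture of~\cite{GOSSZ} on cones, together with its analogue for the two series introduced there,
\[
\mathbb A_\mu=\sum_{\ell(\lambda)\leqslant n}\sum_{\ell(\nu)\leqslant m}\aaa_{\mu[\nu]}^\lambda\,x^\lambda y^\nu,
\qquad
\mathbb B_\mu=\sum_{\ell(\lambda)\leqslant n}\sum_{\ell(\nu)\leqslant m}\aaa_{\nu[\mu]}^\lambda\,x^\lambda y^\nu .
\]
The tools are standard: finite generation of covariants and Stanley decompositions~\cite{SW}. Stanley decompositions of other modules of covariants are constructed explicitly by Erickson and Hunziker~\cite{EH}. Our argument proves existence and does not describe the cones.

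Call a series \emph{conical} if it is a finite sum of terms
\[
\frac{\mathbf m_0}{(1-\mathbf m_1)\cdots(1-\mathbf m_k)},
\]
where the $\mathbf m_i$ are monomials with coefficient $1$, nonconstant for $i\geqslant1$. Give each monomial of each term its own coordinate vector $\mathbf e_i$, weighted by that monomial. The term then enumerates the lattice points of the translated cone $\mathbf e_0+\sum_{i\geqslant1}\mathbb R_{\geqslant0}\mathbf e_i$, and the cones of different terms are disjoint. This is the kind of interpretation given for $|\mu|\leqslant5$ in~\cite[\S3.1 and App.~A]{GOSSZ}.

\begin{lemma}
\label{lem:Stanley}
Let $R$ be a finitely generated commutative $\mathbb N^r$-graded algebra with $R_0=\CC$. The Hilbert series of a finitely generated $\mathbb N^r$-graded $R$-module is conical.
\end{lemma}

\begin{proof}
Write $R$ as a quotient of a polynomial ring $S=\CC[t_1,\ldots,t_k]$ with homogeneous variables of nonzero degree. Write the module as a quotient of a graded free $S$-module. Passing to an initial submodule preserves the Hilbert series~\cite[Thm.~15.3]{Eisenbud}, so it suffices to treat $S/J$ for a monomial ideal $J$.

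Let $K$ bound the exponents in the generators of $J$. Whether $t^\alpha\in J$ depends only on the numbers $\min(\alpha_i,K)$. So the monomials outside $J$ fall into finitely many classes. In each class some exponents are fixed and the others range over all integers $\geqslant K$. Each class contributes one term of the required form.
\end{proof}

\begin{theorem}
\label{thm:cones}
For every nonempty partition $\mu$ and all $n,m\geqslant1$, the series $\mathbb A_\mu$, $\mathbb B_\mu$ and $A_\mu(z,q)$ are conical. For nonempty partitions $\lambda,\mu,\nu$, so are
\[
\sum_{r\geqslant0}\aaa_{\mu[r\nu]}^{r\lambda}\,t^r
\qquad\text{and}\qquad
\sum_{r\geqslant0}\aaa_{r\mu[\nu]}^{r\lambda}\,t^r.
\]
\end{theorem}

\begin{proof}
We use the theorem of Had\v ziev and Grosshans~\cite[Thm.~9.4]{Grosshans}: if a connected reductive group acts rationally on a finitely generated commutative $\CC$-algebra, then the invariants of a maximal unipotent subgroup are finitely generated.

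Let $V=\CC^n$ and $w=|\mu|$, and let $U\subseteq\GL(V)$ be a maximal unipotent subgroup. Write $\mathbb S_\nu$ for the Schur functor. The algebra $F=\bigoplus_{\ell(\nu)\leqslant m}\mathbb S_\nu V$, with the Cartan product, is generated by exterior powers of $V$. The subalgebra
\[
R=\bigoplus_{\ell(\nu)\leqslant m}(\mathbb S_\nu V)^{\otimes w}\subseteq F^{\otimes w}
\]
is a ring of torus invariants, so it is finitely generated. Hence so is $R^U$, which we grade by the weight $\lambda$ and by $\nu$.

The symmetric group $S_w$ permutes the tensor factors, and $R^U$ is a finite module over the finitely generated algebra $(R^U)^{S_w}$. Let $S^\mu$ be the Specht module. By Schur--Weyl duality,
\[
\Hom_{S_w}(S^\mu,R^U)=\bigoplus_{\ell(\nu)\leqslant m}\big(\mathbb S_\mu(\mathbb S_\nu V)\big)^U .
\]
This is a finitely generated graded module over $(R^U)^{S_w}$ with Hilbert series $\mathbb A_\mu$. So $\mathbb A_\mu$ is conical by Lemma~\ref{lem:Stanley}. For $n=2$ and $m=1$, the generators can be taken of degrees $(\lambda,h)$ with $\lambda_1\geqslant\lambda_2$ and $h\geqslant1$. Hence $A_\mu(z,q)=q\,\mathbb A_\mu(q,q^{-1};z)$ is conical too.

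Let $U'$ be a maximal unipotent subgroup of $\GL_m$. By the Cauchy identity, $\mathbb B_\mu$ is the Hilbert series of the finitely generated algebra $\Sym(\mathbb S_\mu V\otimes\CC^m)^{U\times U'}$, so it is conical.

For the last two series, take $n$ and $m$ large. In the modules for $\mathbb A_\mu$ and $\mathbb B_\nu$, keep only the degrees that are multiples of $(\lambda,\nu)$ and of $(\lambda,\mu)$, respectively. This amounts to taking invariants of a closed subgroup of the grading torus. That preserves finite generation of both the algebra and the module, so Lemma~\ref{lem:Stanley} applies again.
\end{proof}

\begin{remark}
Mulmuley's conjecture that the last series is the Ehrhart series of a polytope was disproved by Kahle and Micha{\l}ek~\cite{KM}. Theorem~\ref{thm:cones} shows that it becomes true once finite unions of translated cones are allowed, a weakening raised in~\cite[\S5.1]{GOSSZ}.
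\end{remark}

\end{document}
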